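\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{definition}[prop]{Definition}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\git}{/\!\!/}
\newcommand{\cc}{cc}
\newcommand{\CO}{\mathrm{C}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Rigged configurations and quotients by classical groups]
{Iterated rigged configurations and the intersection cohomology
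of quotients by classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define iterated rigged configurations and show that they are counted
by the orthosymplectic Donaldson--Thomas invariants of symmetric quivers.
This gives a subtraction-free quasi-particle expression for the
intersection Betti numbers of $V\git G$, where $G$ is a product of
general linear, symplectic and special orthogonal groups, and $V$ is an
orthogonal module with stable points made of vectors and two-index
tensors. The quotients $\fg^{\oplus g}\git G$ and the ordinary refined
Donaldson--Thomas invariants of symmetric quivers are also covered.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig~\cite{L} showed that the Kostka polynomials record the local
intersection cohomology of nilpotent orbit closures. Kirillov and
Reshetikhin~\cite{KR} expressed them as generating functions of rigged
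configurations, and Kirillov, Schilling and Shimozono~\cite{KSS} did the
same for the generalized Kostka polynomials. The resulting quasi-particle
formulas are sums of products of $q$-binomials without any cancellation.

Formulas of this kind are much harder to find for the singularities of
moduli spaces. These are locally quotients $V\git G$ of a module by a
reductive group. For instance, the moduli space of $G$-bundles on a curve
of genus $g$ looks like $\fg^{\oplus g}\git G$ at the trivial bundle.
When $V$ is the representation space of a symmetric quiver, the
intersection Betti numbers are the refined Donaldson--Thomas (DT)
invariants of Kontsevich and Soibelman~\cite{KS}, by theorems of
Efimov~\cite{E} and of Meinhardt and Reineke~\cite{MR}. Young~\cite{Y}
introduced their analogues for orthogonal and symplectic groups, and
Hennecart~\cite{He} treated arbitrary reductive groups. The link with
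intersection cohomology in this generality is due to Bu, Davison,
Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu~\cite{BDIKP}.

These invariants are computed by taking plethystic logarithms and
quotients of $q$-series, so that their positivity is hidden. For
symmetric quivers with a loop at each vertex, a positive formula at $q=1$
was found by Reineke, Rhoades and Tewari~\cite{RRT} using zonotopal
algebras. The unlinking identity of~\cite{EKL} reduces symmetric quivers
to loop quivers~\cite{JKLNS,DFKR}, for which Reineke's formula~\cite{R1}
still involves a division by a $q$-integer; see the survey~\cite{R2}.
For the other classical groups we know of no general positive formula
in the literature.

Here a quasi-particle formula is proven for all products of classical
groups (Theorem~\ref{thm QP} and Corollary~\ref{cor IH}). It is a sum over
configurations obtained by repeatedly fusing particles into strings.
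Fusion of two different species is the unlinking of~\cite{EKL}. Fusion
within one species comes from the filtration of Feigin and
Stoyanovsky~\cite{FS}. Its numerical shadow is Hall's identity, the limit
of the KOH identity of O'Hara and Zeilberger~\cite{Z}, which
Kirillov~\cite{Ki} recognized as a sum over rigged configurations and
which was iterated along trees by Pak, Panova and Swanson~\cite{PPS}.
Two further operations are needed when there are orthogonal or symplectic
structures: a particle may fuse with a mirror image, and a species may
split into an even and an odd part. The main point is that all four
operations are exact on the zonotopal algebra itself, so that no
logarithm has to be taken.

The method has limits. It does not reach the exceptional groups or tensors
with more indices. It gives a positive rule for Kac polynomials only when
every vertex has a loop, and the problem of finding such a rule for all
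quivers is not solved here (Remark~\ref{rem Kac}).

The plan of the paper is the following. Section~\ref{sec QP} introduces the
polynomials and the iterated rigged configurations and states the formula.
Section~\ref{sec ideals} collects three operations on zonotopal ideals, and
Section~\ref{sec filt} three filtrations on symmetric polynomials. They are
combined in Section~\ref{sec fusion} to prove the Fusion
Theorem~\ref{thm fusion}. The splitting operation is treated in
Section~\ref{sec split}, where the proof is completed.
Section~\ref{sec quiver} deals with symmetric quivers.

\section{Zonotopal and quasi-particle representation of the
Poincar\'e polynomials}
\label{sec QP}

We first define the polynomials to be computed, then the combinatorial
objects, and then state the results.

\subsection{Zonotopal algebras}

Let $\ft$ be a finite-dimensional vector space over $\Q$ and let
$S=\Q[\ft]$, graded by degree. A \emph{divisor} is a finite sum
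$E=\sum_H E(H)H$ of linear hyperplanes with integer coefficients. Choose an
equation $\alpha_H$ for each $H$, and write $[\alpha]$ for the kernel of a
nonzero linear form $\alpha$. For $\la\in\ft$ put
\begin{equation}\label{p def}
 p_\la(E)=\prod_{H\not\ni\la}\alpha_H^{E(H)}.
\end{equation}
If $E\ge0$, let $J(E)\subset S$ be the ideal generated by the $p_\la(E)$
with $\la\ne0$. For general $E$ choose a product $\eps$ of linear forms with
$E+\dv\eps\ge0$ and set
\begin{equation}\label{J def}
 J(E)=\{f\in S\mid \eps f\in J(E+\dv\eps)\}.
\end{equation}
By Lemma~\ref{lem cancel} the choice of $\eps$ is immaterial.

Let $W$ be a finite reflection group on $\ft$ preserving $E$. The pair
$(W,E)$ is \emph{admissible} if $E(H)\ge-1$ for the mirrors of $W$ and
$E(H)\ge0$ for all other $H$. Define
\begin{equation*}
 K_{W,E}(q)=\sum_{i\ge0}q^i\dim\bigl(S^W/J(E)^W\bigr)_i .
\end{equation*}

Now let $G$ be a connected complex reductive group with Weyl group $W$
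and space of rational cocharacters $\ft$, and let $V$ be a self-dual
$G$-module. Let $2E_V(H)$ be the number of weights of $V$ with kernel $H$,
counted with multiplicity, minus the number of roots with kernel $H$.
Then $(W,E_V)$ is admissible, and we write $K_{G,V}=K_{W,E_V}$.
Lemma~\ref{lem ind} shows that $J(E_V)^W$ is the sum of the images, in
$H^*(BG,\Q)=S^W$, of the cohomological Hall inductions attached to the
nonzero cocharacters. So $K_{G,V}$ is the refined DT invariant studied
in~\cite{Y,He}, up to normalization.

We quote its geometric meaning from~\cite{BDIKP}. \emph{If $V$ is
orthogonal and has a stable point (a point with closed orbit and finite
stabilizer), then the quotient of $H^*(BG,\Q)$ by these images is
isomorphic as a graded vector space to $IH^*(V\git G,\Q)$.} That is,
\begin{equation}\label{IH}
 K_{G,V}(q)=\sum_{i\ge0}q^i\dim IH^{2i}(V\git G,\Q).
\end{equation}
This fact is used only to interpret the formula, not to prove it.

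\subsection{Configurations}

\begin{definition}\label{def config}
A \emph{configuration} $\nu$ consists of a finite set of \emph{species},
each of type $A$ or of type $B$, multiplicities $m_a\ge1$, integers $n_a$,
and two symmetric integer matrices $c^-_{ab}$, $c^+_{ab}$ such that
$c^+_{ab}=c^-_{ab}$ whenever $a$ or $b$ has type $B$. It is
\emph{admissible} if the numbers $c^-_{aa}$, and for $a$ of type $B$ the
numbers $c^+_{aa}$ and $n_a$, are at least $-1$, and all remaining
$c^\pm_{ab}$ and $n_a$ are nonnegative.
\end{definition}

Set $e_a=1$ in type $A$ and $e_a=2$ in type $B$. To $\nu$ belongs the space
$\ft$ with coordinates $x_{a,i}$, $1\le i\le m_a$. Let $W_\nu$ be the
product over the species of the symmetric group $\mathfrak S_{m_a}$ in
type $A$ and of the group $B_{m_a}$ of signed permutations in type $B$.
Let
\begin{equation*}
 E_\nu=\sum_{a,i}n_a[x_{a,i}]
 +\sum\bigl(c^-_{ab}[x_{a,i}-x_{b,j}]+c^+_{ab}[x_{a,i}+x_{b,j}]\bigr),
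\end{equation*}
the second sum being over unordered pairs of distinct coordinates. If
$\nu$ is admissible then so is $(W_\nu,E_\nu)$. Write
$K_\nu=K_{W_\nu,E_\nu}$.

Negating all coordinates of one species $b$ exchanges $c^+_{ab}$ with
$c^-_{ab}$ for $a\ne b$. We call this a \emph{flip}. It does not change
$K_\nu$.

New species will be words in the letters $a$ and $\bar a$. Extend the data
to barred letters by $c^\pm_{a\bar b}=c^\pm_{\bar ab}=c^\mp_{ab}$,
$c^\pm_{\bar a\bar b}=c^\pm_{ab}$ and $n_{\bar a}=n_a$. The
\emph{inherited data} of words $u=a_1\cdots a_r$ and $v=b_1\cdots b_s$ are
\begin{equation}\label{inherit}
 c^\pm_{uv}=\sum_{i,j}c^\pm_{a_ib_j},\qquad
 n_u=\sum_i n_{a_i}+\sum_{i<j}c^+_{a_ia_j}.
\end{equation}

\subsection{Four operations}

Each operation replaces $\nu$ by a list of \emph{children}, and each child
has a \emph{weight}. Species that are not mentioned are kept, and species of
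multiplicity zero are deleted. In (M1)--(M3) a child has the inherited
data \eqref{inherit} except for the stated changes. Lowering $c^-_{uv}$ for
species of type $B$ lowers $c^+_{uv}$ as well. For a partition $\rho$, let
$m_i(\rho)$ be the multiplicity of the part $i$ and let
$n(\rho)=\sum_r(r-1)\rho_r$. We write $\binom x2=x(x-1)/2$ for all integers
$x$.

\begin{enumerate}
\item[(M1)] Suppose $a\ne b$ have the same type and $c^-_{ab}\ge1$. There is
a child for each $0\le k\le\min(m_a,m_b)$. It has species $a$, $b$, $ab$ of
that type, with multiplicities $m_a-k$, $m_b-k$, $k$. The entry $c^-$
between $a$ and $b$ is lowered by $1$. The weight is $e_a(m_a-k)(m_b-k)$.

\item[(M2)] Suppose $m_a\ge2$ and $c^-_{aa}\ge1$. There is a child for each
partition $\rho$ of $m_a$. The species $a$ is replaced by the species $a^i$
of the same type, with multiplicities $m_i(\rho)$. Each $c^-_{a^i,a^j}$ is
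lowered by $2\min(i,j)$. The weight is $2e_an(\rho)$.

\item[(M3)] Suppose $a$ has type $A$, $m_a\ge2$ and $c^+_{aa}\ge1$. There is
a child for each $0\le k\le m_a/2$. It has the species $a$ with
multiplicity $m_a-2k$ and a species $a\bar a$ of type $B$ with
multiplicity $k$. The entry $c^+_{aa}$ is lowered by $1$. The weight is
$\binom{m_a-2k}2$.

\item[(M4)] Suppose $a$ has type $A$ and $c^\pm_{ab}=0$ for all $b\ne a$ of
type $A$. If $m_a\ge2$, suppose also that $c^+_{aa}=0$ and $c^-_{aa}\le0$.
There is a child for each $0\le k\le m_a$. The species $a$ is replaced by
species $a'$, $a''$ of type $B$ with multiplicities $m_a-k$, $k$. Both are
coupled to the other species as $a$ was, and
\begin{equation*}
 n_{a'}=n_a,\quad n_{a''}=n_a-1,\quad c^\pm_{a'a''}=0,\quad
 c^\pm_{a'a'}=c^\pm_{a''a''}=c^-_{aa}.
\end{equation*}
The weight is $k$ if $c^-_{aa}\ge0$ and $\binom{m_a-2k}2$ if
$c^-_{aa}=-1$.
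\end{enumerate}

Call $\nu$ \emph{terminal} if no operation applies, even after flips.

\begin{lem}\label{lem adm}
Let $\nu$ be admissible.
\begin{enumerate}
\item Its children are admissible.
\item Every sequence of operations starting from $\nu$ is finite.
\item If $\nu$ is terminal, then all species have type $B$, $c^\pm_{ab}=0$
for $a\neq b$, and $c^\pm_{aa}\in\{0,-1\}$ whenever $m_a\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), only those sums in \eqref{inherit} that can contain a negative
term need to be checked. In (M1), with $u=ab$, we have
$c^-_{ua}=c^-_{aa}+c^-_{ab}\ge0$, likewise $c^-_{ub}\ge0$, and
$c^-_{uu}=c^-_{ua}+c^-_{ub}$. In type $B$ also $n_u\ge-1-1+1$. In (M2),
$c^-_{a^i,a^j}\ge ij-2\min(i,j)$, which is $-1$ for $i=j=1$ and nonnegative
otherwise. In type $B$ also $n_{a^i}\ge\binom i2-i\ge-1$. In (M3), with
$u=a\bar a$, we have $c^\pm_{ua}=c^-_{aa}+c^+_{aa}\ge0$,
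$c^\pm_{uu}=2c^\pm_{ua}$ and $n_u=2n_a+c^-_{aa}\ge-1$. The case (M4) is
clear.

For (2), consider the number of coordinates, the number of coordinates of
type $A$, and $\sum_H\max(E_\nu(H),0)$. This triple is unchanged by flips
and decreases lexicographically on passing to a child.

For (3), note that (M4) applies to any species of type $A$ to which
(M1)--(M3) cannot be applied. The rest is the failure of (M1) and (M2).
\end{proof}

\subsection{Rigged configurations}

Starting from an admissible $\nu$, choose an applicable operation (after a
flip if necessary), then one for each child, and so on. This produces a
finite tree. Let $\CO(\nu)$ be its set of leaves, each of which carries a
terminal configuration. The tree depends on the choices, and the results
below hold for all of them.

For $\tau\in\CO(\nu)$ let $\cc(\tau)$ be the sum of the weights on the path
from $\nu$ to $\tau$. In terms of the data of $\tau$, the \emph{vacancy
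number} of a species $a$ is
\begin{equation}\label{vacancy}
 P_a(\tau)=\lceil n_a/2\rceil-1+(m_a-1)c^-_{aa}.
\end{equation}
Put $(q)_m=\prod_{i=1}^m(1-q^i)$. The symbol $\qbin{P+m}{m}_q$ stands for
$(q)_{P+m}/((q)_P(q)_m)$ if $P\ge0$ and for zero if $P<0$.

\begin{thm}[Quasi-particle representation]\label{thm QP}
For every admissible configuration $\nu$,
\begin{equation}\label{qp}
 K_\nu(q)=\sum_{\tau\in\CO(\nu)}q^{\cc(\tau)}
 \prod_a\qbin{P_a(\tau)+m_a(\tau)}{m_a(\tau)}_{q^2}.
\end{equation}
\end{thm}

An \emph{iterated rigged configuration} is a pair $(\tau,L)$, where
$\tau\in\CO(\nu)$ and $L$ assigns to each species $a$ of $\tau$ a multiset
of $m_a(\tau)$ integers between $0$ and $P_a(\tau)$. Let $\RC(\nu)$ be the
set of these pairs, and let $\cc(\tau,L)$ be $\cc(\tau)$ plus twice the sum
of all the labels. Then \eqref{qp} reads
\begin{equation*}
 K_\nu(q)=\sum_{(\tau,L)\in\RC(\nu)}q^{\cc(\tau,L)}.
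\end{equation*}

Let $G=\prod_aG_a$, where $G_a$ is $GL(m_a)$, $Sp(2m_a)$, $SO(2m_a+1)$ or
$SO(2m_a)$. Let $D$ be the set of factors of the last kind. Let $V$ be a
self-dual module whose weights have the form $0$, $\pm x$, $\pm2x$ or
$\pm x\pm x'$ in the standard coordinates. For $a\in D$ we require the
character of $V$ to be invariant under $B_{m_a}$. Give the general linear
factors type $A$ and the others type $B$. Then $E_V=E_\nu$ for an admissible
$\nu$ (take $c^\pm_{aa}=0$ if $m_a=1$). For $U\subset D$, let $\nu_U$ be
obtained from $\nu$ by lowering $n_a$ by one for all $a\in U$.

\begin{cor}[Rigged configuration representation]\label{cor IH}
In this situation
\begin{equation*}
 K_{G,V}(q)=\sum_{U\subset D}\ \sum_{(\tau,L)\in\RC(\nu_U)}
 q^{\cc(\tau,L)+\sum_{a\in U}m_a}.
\end{equation*}
If $V$ is orthogonal and has a stable point, the coefficient of $q^i$ is
$\dim IH^{2i}(V\git G,\Q)$.
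\end{cor}
\begin{proof}
Put $x_U=\prod_{a\in U}\prod_ix_{a,i}$. Then $S^W=\bigoplus_Ux_US^{W_\nu}$
is the decomposition under $W_\nu/W$, and $J(E_\nu)$ is stable under
$W_\nu$. By Lemma~\ref{lem cancel}, $x_Uf\in J(E_\nu)$ if and only if
$f\in J(E_{\nu_U})$. For $a\in D$ no root is proportional to $x_{a,i}$, so
$n_a\ge0$ and $\nu_U$ is admissible. Apply Theorem~\ref{thm QP} and
\eqref{IH}.
\end{proof}

\begin{ex}\label{ex SO6}
Take $G=SO(6)$ and $V=\fg^{\oplus3}$. There is one species, of type $B$,
with $m=3$, $c^\pm=2$, and $n=0$ or $n=-1$ according to $U$. Apply (M2) and
then (M1) as long as possible. The leaves that can be rigged have a single
coordinate and are listed in Table~\ref{table}. Their sum is
\begin{equation}\label{SO6}
 1+q^2+q^3+2q^4+q^5+2q^6+q^7+q^8 .
\end{equation}
\end{ex}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|c|l|}
\hline
$U$ & path & $\cc$ & $n$ & $P$ & contribution\\ \hline
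$\emptyset$ & $\rho=(3)$ & 0 & 6 & 2 & $1+q^2+q^4$\\
$\emptyset$ & $\rho=(2,1)$, $k=1$ & 4 & 4 & 1 & $q^4+q^6$\\
$\emptyset$ & $\rho=(2,1)$, $k=0$, $k=1$ & 6 & 3 & 1 & $q^6+q^8$\\
$D$ & $\rho=(3)$ & 0 & 3 & 1 & $q^3+q^5$\\
$D$ & $\rho=(2,1)$, $k=1$ & 4 & 1 & 0 & $q^7$\\ \hline
\end{tabular}
\medskip
\caption{The leaves that contribute in Example~\ref{ex SO6}}
\label{table}
\end{table}

\section{Operations on zonotopal ideals}
\label{sec ideals}

We need to know how $J(E)$ behaves under restriction, division and
symmetrization. Throughout, $E^+=\sum_H\max(E(H),0)H$.

\subsection{Restriction and division}

For a subspace $F\subset\ft$ put $E|_F=\sum_{H\not\supset F}E(H)(H\cap F)$.
Call $F$ \emph{positive} for $E$ if it is an intersection of hyperplanes
with $E(H)>0$ and lies in no hyperplane with $E(H)<0$. The whole space is
positive. On a positive $F$ the rational function \eqref{p def} has a
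well-defined restriction, and up to a nonzero constant
\begin{equation}\label{p res}
 p_\la(E)|_F=\begin{cases}p_\la(E|_F)&\text{if $\la\in F$,}\\
 0&\text{if $\la\notin F$.}\end{cases}
\end{equation}
Indeed, in the second case one of the hyperplanes cutting out $F$ misses
$\la$. In particular $J(E)|_F=J(E|_F)$ if $E\ge0$ and $F$ is positive.

\begin{lem}\label{lem cancel}
Definition \eqref{J def} does not depend on $\eps$. If $\delta$ is a
product of nonzero linear forms, then $\delta f\in J(E)$ if and only if
$f\in J(E-\dv\delta)$.
\end{lem}
\begin{proof}
Both statements follow once we know that, for $E\ge0$ and any $H$,
multiplication by $\alpha_H$ is injective in the exact sequence
\begin{equation*}
 S/J(E)\xrightarrow{\ \alpha_H\ }S/J(E+H)\longrightarrow
 \Q[H]/J(E|_H)\longrightarrow0 .
\end{equation*}
We use the theorem of Dahmen and Micchelli~\cite{DM,DP}: for $E\ge0$ the
dimension of $S/J(E)$ is the number $b(E)$ of bases of $\ft^*$ that can be
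extracted from the list in which $\alpha_H$ occurs $E(H)$ times. Sorting
the bases according to whether they use the added form gives
$b(E+H)=b(E)+b(E|_H)$. This forces injectivity.
\end{proof}

\begin{lem}\label{lem res}
If $F$ is positive for $E$, then $J(E)|_F\subset J(E|_F)$.
\end{lem}
\begin{proof}
Write $E^+=E+\dv\eps$. Then $\eps|_F\ne0$ and
$E^+|_F=E|_F+\dv(\eps|_F)$. Restrict the relation $\eps f\in J(E^+)$
to $F$.
\end{proof}

\subsection{Symmetrization}

Recall the following standard fact. If $\eps$ is the product of the
equations of a $W$-stable set of mirrors, then $\eps$ transforms by a
character $\chi$ of $W$. This character is $-1$ on the reflections in these
mirrors, so the $\chi$-isotypic part of $S$ is
\begin{equation}\label{semi}
 S^\chi=\eps S^W .
\end{equation}
Let $W_\la$ be the stabilizer of $\la$. If $E$ is $W$-stable, then $W_\la$
preserves $p_\la(E)$ up to scalars. Since $p_\la(E)$ is finite and nonzero
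at $\la$, it is in fact $W_\la$-invariant.

\begin{lem}\label{lem ind}
If $(W,E)$ is admissible, then $J(E)^W$ is the linear span of the sums
\begin{equation}\label{ind}
 \sum_{w\in W}w\bigl(g\,p_\la(E)\bigr),\qquad \la\ne0,\quad g\in S^{W_\la}.
\end{equation}
\end{lem}
\begin{proof}
Write $E^+=E+\dv\eps$. By admissibility \eqref{semi} applies, so that
$\eps J(E)^W=J(E^+)^\chi$. The latter is spanned by the polynomials
$\sum_w\chi(w)\,w(h\,p_\la(E^+))$ with $h\in S$ and $\la\neq0$. After
averaging we may assume that $h$ transforms by $\chi$ under $W_\la$.

Factor $\eps=\eps'\eps''$, where $\eps'$ collects the forms that vanish at
$\la$. Then $\eps''$ is $W_\la$-invariant, and the reflections belonging to
$\eps'$ lie in $W_\la$. So the possible $h$ are exactly the $\eps'g$ with
$g\in S^{W_\la}$. Since $p_\la(E^+)/\eps''$ is a constant multiple of
$p_\la(E)$, division by $\eps$ gives \eqref{ind}.
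\end{proof}

\section{Filtrations on symmetric polynomials}
\label{sec filt}

We describe three model situations. Each consists of a space $\ft$, a group
$W$, and a totally ordered set of indices $\ka$. To each index belong a
subspace $F_\ka$, the group $W_\ka$ induced on $F_\ka$ by its stabilizer in
$W$, and a $W_\ka$-invariant polynomial $\delta_\ka$ on $F_\ka$.

\begin{enumerate}
\item[(F1)] $W=\mathfrak S_m\times\mathfrak S_l$ permutes $x_1,\dots,x_m$
and $y_1,\dots,y_l$. For $0\le k\le\min(m,l)$, the subspace $F_k$ is given
by $x_i=y_i$ for $i\le k$, and
\begin{equation*}
 W_k=\mathfrak S_k\times\mathfrak S_{m-k}\times\mathfrak S_{l-k},\qquad
 \delta_k=\prod_{i,j>k}(x_i-y_j).
\end{equation*}
\item[(F2)] $W=\mathfrak S_m$. The indices are the partitions $\rho$ of $m$
in lexicographic order. Place the variables in the cells of the diagram of
$\rho$. On $F_\rho$ all variables of row $r$ have a common value $u_r$, and
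\begin{equation*}
 W_\rho=\prod_i\mathfrak S_{m_i(\rho)},\qquad
 \delta_\rho=\prod_{r<s}(u_r-u_s)^{2\min(\rho_r,\rho_s)}.
\end{equation*}
\item[(F3)] $W=\mathfrak S_m$. For $0\le k\le m/2$, the subspace $F_k$ is
given by $x_{2i}=-x_{2i-1}$ for $i\le k$, and
\begin{equation*}
 W_k=B_k\times\mathfrak S_{m-2k},\qquad
 \delta_k=\prod_{2k<i<j}(x_i+x_j).
\end{equation*}
\end{enumerate}

Let $S_\ka$ be the space of $f\in S^W$ that vanish on $F_{\ka'}$ for all
$\ka'>\ka$. The smallest index has $F_\ka=\ft$. Hence the $S_\ka$ form a
filtration of $S^W$ whose successive quotients are the spaces
$S_\ka|_{F_\ka}$. In case (F2) the next result goes back to~\cite{FS}.

\begin{prop}\label{prop filt}
In each of the three cases
$S_\ka|_{F_\ka}=\delta_\ka\,\Q[F_\ka]^{W_\ka}$.
\end{prop}
\begin{proof}
The Hilbert series of the right-hand sides add up to that of $S^W$, because
\begin{align*}
 \frac1{(q)_m(q)_l}&=\sum_k\frac{q^{(m-k)(l-k)}}{(q)_k(q)_{m-k}(q)_{l-k}},\\
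 \frac1{(q)_m}&=\sum_{\rho\vdash m}
   \frac{q^{2n(\rho)}}{\prod_i(q)_{m_i(\rho)}}
 =\sum_k\frac{q^{\binom{m-2k}2}}{(q)_{m-2k}\prod_{i=1}^k(1-q^{2i})}.
\end{align*}
These are the Durfee rectangle identity, Hall's identity~\cite{Ha}, and the
coefficient of $z^m$ in
$\prod_{i\ge0}(1-zq^i)^{-1}=\prod_{i\ge0}(1+zq^i)(1-z^2q^{2i})^{-1}$.
So in each case it is enough to prove one inclusion for all $\ka$.

In (F1) and (F3), each linear factor of $\delta_k$ cuts out in $F_k$ a
$W$-translate of $F_{k+1}$. Hence $\delta_k$ divides $f|_{F_k}$ for
$f\in S_k$, and the quotient is $W_k$-invariant.

In (F2) we prove the opposite inclusion. The $d$-th power sum of the
variables in column $j$ restricts to $\sum_{\rho_r\ge j}u_r^d$. Differences
of these sums generate $\Q[F_\rho]^{W_\rho}$. So any $g$ in this ring is
the restriction of a polynomial $h$ that is symmetric in each column. Let
$\Delta$ be the product of the Vandermonde determinants of the columns, and
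put $f=\sum_{w\in W}w(h\Delta^2)$.

A summand is nonzero on $F_\sigma$ only if each class of equal variables
meets each permuted column at most once. The intersection pattern is then a
zero-one matrix with row sums $\sigma$ and column sums $\rho^t$. Such a
matrix exists only if $\rho$ dominates $\sigma$, so $f\in S_\rho$. For
$\sigma=\rho$ the matrix is unique, and every nonzero summand restricts to
$\delta_\rho g$. Thus $f|_{F_\rho}$ is a positive multiple of
$\delta_\rho g$.
\end{proof}

The proposition remains true if further variables, with a group of their
own, are carried along. We may also read (F1) and (F2) \emph{in the
squares}. This means that all symmetric groups are replaced by groups of
signed permutations, and all variables in $\delta_\ka$ by their squares.

\section{Fusion Theorem}
\label{sec fusion}

Fix an admissible $\nu$ and an applicable operation (M1), (M2) or (M3).
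Call a coordinate \emph{active} if its species takes part in the
operation. On the active coordinates use the model (F1), (F2) or (F3)
respectively, in the squares if they have type $B$. The indices $\ka$
label the children $\nu_\ka$.

Each class of coordinates that become equal up to sign on $F_\ka$ gives one
coordinate on $F_\ka$, whose species is the corresponding word. A barred
letter records a minus sign. Restricting the forms $x$ and $x\pm x'$ to
$F_\ka$ produces exactly the multiplicities \eqref{inherit}, and the
stated changes subtract $\dv\delta_\ka$. Therefore
\begin{equation}\label{child}
 W_{\nu_\ka}=W_\ka,\qquad E_{\nu_\ka}=E_\nu|_{F_\ka}-\dv\delta_\ka,
\end{equation}
and the weight of $\nu_\ka$ is $\deg\delta_\ka$. With
Section~\ref{sec quiver} in mind we allow additional hyperplanes.

\begin{thm}[Fusion Theorem]\label{thm fusion}
Let $W=W_\nu$, let $E\ge E_\nu$ be a $W$-stable divisor, and put
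$E_\ka=E|_{F_\ka}-\dv\delta_\ka$. Then
\begin{equation*}
 K_{W,E}(q)=\sum_\ka q^{\deg\delta_\ka}K_{W_\ka,E_\ka}(q).
\end{equation*}
\end{thm}

Let $\mathcal F$ be the set of all $W$-translates of the $F_\ka$. A
translate of $F_\ka$ is said to have index $\ka$.

\subsection{A lifting lemma}

Proposition~\ref{prop filt} has a version for the stabilizer of a point.

\begin{lem}\label{lem lift}
Let $F=F_\ka$ and $\la\in F$, and let $\delta^\la$ be the product of the
linear factors of $\delta_\ka$ that vanish at $\la$. Let $g\in\Q[F]$ be
invariant under the stabilizer of $\la$ in $W_\ka$. Then there is
$\tilde g\in S^{W_\la}$ such that
\begin{enumerate}
\item $\tilde g|_F=\delta^\la g$;
\item if $F'\in\mathcal F$ contains $\la$, has index at least $\ka$, and is
not a $W_\la$-translate of $F$, then $\tilde g|_{F'}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Applying an element of the stabilizer of $F$, we may assume that all
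coordinates of type $B$ on $F$ are nonnegative at $\la$. Divide the active
coordinates into \emph{blocks} according to their value $t$ at $\la$. In
case (M3) use the absolute value instead. Then $W_\la$ is a product of one
group for each block and one group acting on the inactive coordinates.

A member of $\mathcal F$ that contains $\la$ can only relate coordinates
in the same block. So it is the product of one subspace for each block
with the space of inactive coordinates. Each block is again a model
situation:
\begin{itemize}
\item For (M1) and (M2) it is (F1) and (F2) respectively. It is read in the
squares if the type is $B$ and $t=0$, and in the variables themselves
otherwise.
\item For (M3) it is (F3) if $t=0$. If $t>0$ it is (F1), in the variables
$x_i$ with $x_i(\la)=t$ and the variables $-x_j$ with $x_j(\la)=-t$.
\end{itemize}
Let $\ka_t$ be the index of $F$ in the block $t$. Up to a constant,
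$\delta^\la$ is the product of the polynomials $\delta_{\ka_t}$ of the
blocks. The stabilizer of $\la$ in $W_\ka$ is the product of the groups
$W_{\ka_t}$ and the group on the inactive coordinates. We may therefore
assume that $g$ is a product of invariants of these factors. Lift each
factor belonging to a block, multiplied by $\delta_{\ka_t}$, by
Proposition~\ref{prop filt}. The resulting product $\tilde g$ satisfies (1).

Suppose that $F'\in\mathcal F$ contains $\la$, has block indices $\ka'_t$,
and $\tilde g|_{F'}\ne0$. Then $\ka'_t\le\ka_t$ for all $t$. The index of
$F'$ is the sum of the $\ka'_t$, or their union in case (M2). Both
operations are strictly increasing in each argument for our orders. So if
$F'$ has index at least $\ka$, then $\ka'_t=\ka_t$ for all $t$, and $F'$ is
a $W_\la$-translate of $F$.
\end{proof}

\subsection{Proof of the Fusion Theorem}

No coordinate vanishes identically on a member of $\mathcal F$. The only
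relations $x=\pm x'$ that hold on it are of the kind used in the operation,
and these have positive multiplicity in $E_\nu$ by hypothesis. Hence every
member of $\mathcal F$ is positive for $E$. Moreover $(W_\ka,E_\ka)$ is
admissible, by \eqref{child} and Lemma~\ref{lem adm}.

The $S_\ka$ induce a filtration on $S^W/J(E)^W$. Fix $\ka$ and write
$F=F_\ka$, $\delta=\delta_\ka$. By Proposition~\ref{prop filt} the
corresponding graded piece is the quotient of $\delta\,\Q[F]^{W_\ka}$ by
$(J(E)\cap S_\ka)|_F$. So we must show that
\begin{equation}\label{key}
 (J(E)\cap S_\ka)|_F=\delta\,J(E_\ka)^{W_\ka}.
\end{equation}

Let $f\in J(E)\cap S_\ka$ and write $f|_F=\delta g$ with $g$ invariant
under $W_\ka$. Lemma~\ref{lem res} gives $\delta g\in J(E|_F)$, and
Lemma~\ref{lem cancel} then gives $g\in J(E_\ka)$. This is one inclusion.

For the other, by Lemma~\ref{lem ind} it suffices to treat
$\delta\sum_{w\in W_\ka}w(g\,p_\la(E_\ka))$, where $0\ne\la\in F$ and $g$ is
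as in Lemma~\ref{lem lift}. Put
\begin{equation*}
 f=\sum_{w\in W}w\bigl(\tilde g\,p_\la(E)\bigr).
\end{equation*}
Then $f\in J(E)^W$ by Lemma~\ref{lem ind}. Let $\ka'\ge\ka$. Since
$F_{\ka'}$ is positive, $f$ can be restricted to it term by term. By
\eqref{p res} the term of $w$ vanishes unless $\la\in w^{-1}F_{\ka'}$. By
Lemma~\ref{lem lift} it then vanishes unless $w^{-1}F_{\ka'}$ is a
$W_\la$-translate of $F$.

It follows that $f\in S_\ka$, and that on $F$ only the terms with
$w\in NW_\la$ survive, where $N$ is the stabilizer of $F$ in $W$. The
function $\tilde g\,p_\la(E)$ is $W_\la$-invariant, and $N$ acts on $F$
through $W_\ka$. Thus $f|_F$ is a nonzero constant multiple of
\begin{equation*}
 \sum_{w\in W_\ka}w\bigl(\delta^\la g\,p_\la(E|_F)\bigr).
\end{equation*}
Finally $\delta^\la p_\la(E|_F)$ is a nonzero constant multiple of
$\delta\,p_\la(E_\ka)$, and $\delta$ is $W_\ka$-invariant. This proves
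\eqref{key}. \qed

\section{Splitting and terminal configurations}
\label{sec split}

Fusion is never applied to two species of different types. Instead, once a
species of type $A$ has no couplings left to species of type $A$, the
zonotopal algebra acquires extra symmetry. This allows the species to be
converted to type $B$.

\begin{prop}\label{prop split}
If \textup{(M4)} applies to the admissible configuration $\nu$, with
children $\nu_k$ of weights $w_k$, then $K_\nu=\sum_kq^{w_k}K_{\nu_k}$.
\end{prop}
\begin{proof}
Let $x_1,\dots,x_m$ be the coordinates of the species $a$. They enter
$E_\nu^+$ only through the $[x_i]$ and through sums $[x_i-y]+[x_i+y]$ with
$y$ of type $B$. So the group $T=\{\pm1\}^m$ of their sign changes acts on
$M=S/J(E_\nu^+)$.

Write $E_\nu^+=E_\nu+\dv\eps$. Then $\eps=\eps_0\,\Delta(x_1,\dots,x_m)^s$,
where $\eps_0$ does not involve the $x_i$, $\Delta$ is the Vandermonde
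determinant, and $s=1$ if $c^-_{aa}=-1$ and $s=0$ otherwise. Let $\chi$ be
the character of $W_\nu$ on $\eps$. By \eqref{semi}, the Hilbert series of
$M^\chi$ is $q^{\deg\eps}K_\nu$.

Decompose $M$ into eigenspaces for $T$. The group $\mathfrak S_m$ permutes
transitively those that are odd in exactly $k$ variables. Hence
$M^\chi\cong\bigoplus_kM_k$, where $M_k$ consists of the elements that are
odd in $x_1,\dots,x_k$, even in $x_{k+1},\dots,x_m$, and transform by $\chi$
under the stabilizer of $\{x_1,\dots,x_k\}$ in $W_\nu$. Equivalently, $M_k$
is the isotypic part of $M$ for the character of $W_{\nu_k}$ on
\begin{equation*}
 \eps_k'=\eps_0\,x_1\cdots x_k\,
 \Delta(x_1^2,\dots,x_k^2)^s\,\Delta(x_{k+1}^2,\dots,x_m^2)^s .
\end{equation*}
This is a product of equations of distinct mirrors, and
$E_\nu^+-\dv\eps_k'=E_{\nu_k}$. By \eqref{semi} and \eqref{J def}, $M_k$ has
Hilbert series $q^{\deg\eps_k'}K_{\nu_k}$. The difference
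$\deg\eps_k'-\deg\eps$ is $k$ for $s=0$. For $s=1$ it is
$k+2\binom k2+2\binom{m-k}2-\binom m2=\binom{m-2k}2$.
\end{proof}

\begin{lem}\label{lem term}
If $\tau$ is admissible and terminal, then
$K_\tau=\prod_a\qbin{P_a(\tau)+m_a}{m_a}_{q^2}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem adm}, $E_\tau^+$ consists of coordinate hyperplanes. So
$J(E_\tau^+)$ is generated by the monomials $x_{a,i}^{\max(n_a,0)}$, and
$K_\tau$ is a product over the species. If some $n_a\le0$, both sides
vanish. Otherwise put $N=\lceil n_a/2\rceil$ and $y_i=x_{a,i}^2$. The factor
of $a$ comes from symmetric polynomials in the $y_i$ modulo the $y_i^N$.

If $c^-_{aa}=0$ or $m_a=1$, a basis is given by the monomial symmetric
polynomials of the partitions with at most $m_a$ parts, each at most $N-1$.
If $c^-_{aa}=-1$, one multiplies by $\Delta(y)$ before reducing. A basis is
then given by the Schur polynomials of the partitions with at most $m_a$
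parts, each at most $N-m_a$, and there are none if $N<m_a$. In both cases
the bound on the parts is \eqref{vacancy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm QP}]
At each inner node of the tree apply Theorem~\ref{thm fusion} with
\eqref{child}, or Proposition~\ref{prop split}. At the leaves apply
Lemma~\ref{lem term}.
\end{proof}

\section{Symmetric quivers}
\label{sec quiver}

Let $Q$ be a symmetric quiver with $r_{ab}=r_{ba}$ arrows from $a$ to $b$,
and let $m$ be a dimension vector with positive entries. Let $V$ be the
space of representations of dimension $m$. The scalars act trivially, so the
relevant group is $G=(\prod_aGL(m_a))/\mathbb C^*$. By~\cite{E}, $K_{G,V}$
is the refined DT invariant of $(Q,m)$ up to normalization.

Let $\nu$ be the configuration whose species are the vertices, all of type
$A$, with multiplicities $m_a$, $c^-_{ab}=r_{ab}-\delta_{ab}$, $c^+=0$ and
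$n=0$. Build a tree from $\nu$ using only (M1) and (M2), for as long as
possible. Let $\CO_1(\nu)$ be the set of its leaves that have exactly one
coordinate.

\begin{cor}\label{cor quiver}
$K_{G,V}(q)=\sum_{\tau\in\CO_1(\nu)}q^{\cc(\tau)}$.
\end{cor}
\begin{proof}
Let $z$ be the sum of all coordinates and put $E=E_\nu+[z]$. We have
$S=S_0[z]$, where $S_0$ is the ring of polynomials on
$\ft/\Q(1,\dots,1)$. The ideal $J(E^+)$ is generated by $z$, which comes
from $\la=(1,\dots,1)$, and by the ideal $J(E_V^+)$ of $S_0$, which comes
from the $\la$ with $z(\la)=0$. Hence $K_{G,V}=K_{W_\nu,E}$.

Apply Theorem~\ref{thm fusion} at each inner node. The form $z$ always
restricts to a form with positive coefficients. At a leaf its kernel is the
only hyperplane of positive multiplicity, and the multiplicity is one. The
ideal $J$ is then $(z)$ if there is one coordinate, and the unit ideal
otherwise.
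\end{proof}

\begin{ex}
Take one vertex with three loops and $m=4$, so that $c^-=2$. The children
$\rho=(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1^4)$ under (M2) contribute
\begin{equation*}
 1,\qquad q^2(1+q+q^2+q^3),\qquad q^4(1+q^2),\qquad q^6(1+q+q^2),\qquad 0 .
\end{equation*}
The sum is \eqref{SO6}, as it must be because
$\mathfrak{sl}_4\cong\mathfrak{so}_6$.
\end{ex}

\begin{rem}\label{rem Kac}
Consider a graph with Cartan matrix $C$, where $C_{aa}=2-2g_a$ if there are
$g_a$ loops at $a$. Hua's formula~\cite{Hu} expresses its Kac polynomials
through a quasi-particle sum with species $(a,i)$, $i\ge1$, and couplings
$c^-=-C_{ab}\min(i,j)$. If all $g_a\ge1$, these couplings are admissible.
Each Kac polynomial is then a sum of DT invariants of a symmetric quiver,
as Mozgovoy~\cite{Mo} observed, and Corollary~\ref{cor quiver} gives a
positive rule for its coefficients.

A vertex without loops produces $c^-_{aa}\le-2$, and there the Fusion
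Theorem fails. For example, let $m_a=2$, $m_b=1$, $c^-_{aa}=-2$ and
$c^-_{ab}=2$, with $E=E_\nu+[z]$. Then $K_{W_\nu,E}\ne0$, because
$(x_1-x_2)^2$ does not lie in the ideal generated by $(x_1-y)^2$ and
$(x_2-y)^2$. However, both children under (M1) contribute zero. So our
method does not give a rule for the coefficients of general Kac
polynomials, whose positivity was proven in~\cite{HLR}.
\end{rem}

\end{document}
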